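\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eee}{\mathbb{E}}
\newcommand{\ppp}{\mathbb{P}}
\newcommand{\Sample}{\textsc{Sample}}
\newenvironment{proof}[1][Proof]
 {\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Irreducible context-free structures in linear time,\\
\rule{0pt}{15pt}one heavy child at a time}\\
\rule{0pt}{20pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{.85\textwidth}
{\small{\bf Abstract:} Sportiello showed that the structures of an
irreducible context-free class can be sampled exactly, at a prescribed
size $n$, in average time $\cO(n)$. We give a short proof of this
theorem, with a different algorithm. All the children of the root but
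the largest are drawn by the ordinary Boltzmann sampler, one coin
removes the bias, and the procedure starts again in the largest child.
On average such a step costs $\cO(\sqrt n)$ and produces
$\Omega(\sqrt n)$ leaves. The bound holds in bit complexity, and the
only substantial result that we quote is the Drmota--Lalley--Woods
Theorem.}
\end{minipage}
\end{center}

\section{A shorter road to linear-time sampling}
\label{sec.intro}

A context-free specification describes a family of weighted coloured
trees through a system of polynomial equations. The problem of exact
sampling is to produce a tree of a given size $n$, with probability
proportional to its weight. The entropy of this measure is typically of
order $n$, and it bounds from below the average number of random bits
of any sampler \cite{KY}. A sampler of average complexity $\cO(n)$ is
then `optimal up to a multiplicative constant'.

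The two classical general methods miss this target. The recursive
method \cite{NW,FZV,DZ} splits the size among the children of each
node, with probabilities read from large tables of coefficients. The
Boltzmann method \cite{DFLS} needs no tables, but it lets the size
fluctuate, and waiting for the size $n$ takes quadratic time. For
simple varieties of trees, Devroye \cite{Dev} reached linear time in a
real-arithmetic model, by drawing the degrees first and arranging them
with the cyclic lemma. His method was extended to enriched trees in
\cite{PRS}.

The theorem for all irreducible context-free structures is due to
Sportiello \cite{Sp}. He cuts the tree at the nodes of one colour, and
applies the cyclic lemma to the two-dimensional walk formed by the
pieces. One kind of step is set aside and shuffled in at the end, while
the others are drawn from a mixture of two tilted measures until the
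walk reaches a certain diagonal. Much of the work goes into bounding
the resulting acceptance rate and estimating its mean. Stufler
\cite{St} has adapted this scheme to P\'olya trees. Bodini and Durand
\cite{BoDu} have recently strengthened the theorem: they allow
reducible specifications, and their number of random bits is optimal to
first order. In the irreducible case they keep Sportiello's scheme, and
run it on a compressed description of the walk.

Our aim is to prove Sportiello's theorem with much less. We use no
pieces, walks, cyclic lemma, shuffles or tilted measures. The starting
observation is that the largest child of the root, which we call
`heavy', always carries a fixed fraction of the size. As the
probability that a critical Boltzmann tree has size $j$ is of order
$j^{-3/2}$, this probability varies only by a bounded factor over the
large sizes that a heavy child can have. So the other children can be
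drawn freely, at the price of a bounded number of rejections. The
analysis consists of one identity and two estimates of the sum
$\sum_{k\le n}k^{-1/2}$, plus a short lemma on flipping the coin.

Several ingredients have precedents. Drawing one part freely, accepting
it with a rate proportional to the weight of its completions, and
recursing, is the self-similar `probabilistic divide-and-conquer' of
Arratia and DeSalvo \cite{AD}, who trace it back to Alonso \cite{Al}.
They apply it to integer partitions, and evaluate the rate lazily from
asymptotic formulas; see also \cite{DeS}. Asymptotic expansions replace
the tables of the recursive method in \cite{BaSp}. Paying at each node
only for the smaller child is the principle of the boustrophedon search
\cite{FZV}, and the interruption of oversized Boltzmann trees comes
from \cite{DFLS}. In \cite{BoDu} one part receives the size left by
freely drawn ones, as a way to combine different components of a
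reducible system. What we add is the division at the heavy child, and
the fact that it suffices to reach linear time.

Section~\ref{sec.ex} shows the idea on binary trees.
Section~\ref{sec.spec} sets up the framework and states the theorem,
and Section~\ref{sec.prel} contains two preliminary remarks. The
algorithm is given in Section~\ref{sec.algo} and analysed in
Section~\ref{sec.ana}. The appendix explains how the coins are flipped.

\section{A warm-up with binary trees}
\label{sec.ex}

This section is an illustration, and is not used in the proof. Let
$\Gamma$ return a leaf with probability $\frac12$, and otherwise a node
whose two children are independent copies of $\Gamma$. Trees with the
same number of leaves are equally likely. The probability $a(n)$ of
getting $n$ leaves is decreasing in $n$, and
\[
a(n)=\frac{2^{1-2n}}{n}\binom{2n-2}{n-1}\sim\frac{n^{-3/2}}{2\sqrt\pi}\,,
\qquad
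a(n)=\frac12\sum_{k=1}^{n-1}a(k)\,a(n-k)\quad(n\ge2).
\]

\noindent{\bf Boltzmann method.}
Run $\Gamma$ until it gives the size $n$, interrupting the runs that
grow too large. A run costs $\Theta(\sqrt n)$ on average and succeeds
with probability $a(n)$, for a total of $\Theta(n^2)$.

\medskip
\noindent{\bf Recursive method.}
Choose the sizes $(k,n-k)$ of the children with probability
proportional to $a(k)\,a(n-k)$, and recurse in both. Nothing is
rejected, but the coefficients are needed at every node.

\medskip
\noindent{\bf Heavy-child method.}
Guess with a fair coin which child is the heavy one, ties going to the
left. Draw the other child from $\Gamma$, giving up if its size $k$
contradicts the guess. Accept with probability
$a(n-k)/a(\lceil n/2\rceil)$. After an acceptance, recurse in the heavy
child, with size $n-k$.

Each split is accepted with probability
$\frac12a(k)\,a(n-k)/a(\lceil n/2\rceil)$, so it has the same law as in
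the recursive method. Summing over the splits, an attempt succeeds with
probability $a(n)/a(\lceil n/2\rceil)\to2^{-3/2}$. Thus the step costs
$\Theta(\sqrt n)$. The accepted value $k\le n/2$ has probability of
order $k^{-3/2}$, so its mean is also $\Theta(\sqrt n)$. We pay a
constant price per leaf, and the total is linear.

\section{Specifications and coloured trees}
\label{sec.spec}

There are $m+1$ \emph{colours} $0,\dots,m$. A \emph{type} is either a
colour or the symbol $z$. A \emph{specification} is a finite family of
\emph{rules} $r:\alpha\to\beta_1\cdots\beta_d$, where $\alpha$ is a
colour, the letters $\beta_l$ are types, and $r$ has a real weight
$\phi_r>0$. Distinct rules may have the same letters.

A tree of type $z$ is a leaf. A tree of type $\alpha$ consists of a
rule $\alpha\to\beta_1\cdots\beta_d$ at the root, and of children
$T_1,\dots,T_d$ of types $\beta_1,\dots,\beta_d$. The size $|T|$ is the
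number of leaves, and the weight $W(T)$ is the product of the weights
of the rules at the internal nodes. The series
$Y_\alpha(z)=\sum_TW(T)z^{|T|}$, summed over the trees of type
$\alpha$, satisfy
\begin{equation}
\label{eq.sys}
Y_\alpha=\sum_{r:\,\alpha\to\beta_1\cdots\beta_d}
\phi_r\,Y_{\beta_1}\cdots Y_{\beta_d}\,,\qquad Y_z=z\,,
\end{equation}
and every polynomial system with non-negative coefficients has this
form. Our hypotheses are those of \cite{Sp}.
\begin{itemize}
\item[(H1)] \emph{Proper.} No rule is empty, and the rules
$\alpha\to\beta$ whose right side is a single colour form no cycle
(that is, the linear part of the system at $z=0$ is nilpotent).
\item[(H2)] \emph{Non-linear.} Some rule has at least two coloured
letters.
\item[(H3)] \emph{Irreducible.} The digraph on the colours, with an arc
$\alpha\to\beta$ when $\beta$ is a letter of a rule of $\alpha$, is
strongly connected.
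\item[(H4)] \emph{Aperiodic.} For each colour, the sizes of its trees
do not all lie in one residue class modulo an integer greater than $1$.
\end{itemize}
The pair $(\alpha,n)$ is \emph{admissible} if some tree of type
$\alpha$ has size $n$. On these trees we define the measure
$\mu_{\alpha,n}(T)=W(T)/[z^n]Y_\alpha$. We use the following classical
counting result \cite{Dr,La,Wo}, for which see
\cite[Thms.~VII.5 and VII.6]{FS} and also \cite{BaDr}.

\begin{theorem}[Drmota--Lalley--Woods]
\label{th.dlw}
Under (H1)--(H4), the series $Y_0,\dots,Y_m$ have a common radius of
convergence $\rho\in(0,\infty)$, and the values
$\tau_\alpha=Y_\alpha(\rho)$ are finite. For each colour $\alpha$ and
each $K\ge1$ there is a polynomial $P$ of degree less than $K$, with
$P(0)>0$, such that
\[
\rho^n\,[z^n]Y_\alpha=n^{-3/2}\big(P(1/n)+\cO(n^{-K})\big).
\]
\end{theorem}

Set $\tau_z=\rho$, and give to the rule
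$r:\alpha\to\beta_1\cdots\beta_d$ the \emph{branching probability}
\[
p_r=\phi_r\,\tau_{\beta_1}\cdots\tau_{\beta_d}/\tau_\alpha\,.
\]
By (\ref{eq.sys}) at $z=\rho$, these numbers add up to $1$ over the
rules of $\alpha$. The critical Boltzmann sampler $\Gamma_\alpha$
\cite{DFLS} draws a rule of $\alpha$ with this law, and calls itself
independently on each letter; $\Gamma_z$ returns a leaf. It produces
the tree $T$ with probability
\[
\pi(T)=\prod_{\text{rules $r$ in $T$}}p_r=W(T)\,\rho^{|T|}/\tau_\alpha\,.
\]
These probabilities have sum $1$, so $\Gamma_\alpha$ stops almost
surely. Writing $a_\alpha(n)=\ppp(|\Gamma_\alpha|=n)$, we have
$\mu_{\alpha,n}(T)=\pi(T)/a_\alpha(n)$.

\emph{Time} means bit complexity, say on a multi-tape Turing machine
with a source of fair bits, so it also bounds the number of random
bits. A tree is written as the list of its rules in prefix order. Like
any Boltzmann sampler, ours needs the finitely many numbers $p_r$, and
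we assume that they are available to within $2^{-s}$ in time polynomial
in $s$. This is automatic for rational or algebraic weights, since
$\rho$ and the $\tau_\alpha$ are then algebraic. For general real
weights it is the usual oracle. All constants below depend only on the
specification and on this oracle.

\begin{theorem}
\label{th.main}
For every specification satisfying (H1)--(H4) there is an algorithm
that, given an admissible pair $(\alpha,n)$, returns a tree with law
exactly $\mu_{\alpha,n}$, in average time $\cO(n)$. The entropy of
$\mu_{\alpha,n}$ is $\Omega(n)$ as $n\to\infty$, so this is optimal up
to a multiplicative constant.
\end{theorem}

\section{Two preliminary remarks}
\label{sec.prel}

First, put $q_\alpha(n)=n^{3/2}a_\alpha(n)$. For each colour this
sequence has a positive limit, by Theorem~\ref{th.dlw}, while $q_z(n)$
is $1$ for $n=1$ and $0$ otherwise. Hence there are constants
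$c,C,n_0>0$ such that
\begin{equation}
\label{eq.q}
c\le q_\alpha(n)\le C\qquad\text{for every admissible pair }(\alpha,n),
\end{equation}
and $(\alpha,n)$ is admissible for every colour and every $n\ge n_0$.

Second, it is convenient to grow trees by $m+1$ generations at a time.
Start from a node of colour $\alpha$, and in each of $m+1$ rounds apply
a rule to every coloured node not yet expanded. Call the result a
\emph{block}. Regard it as a new rule of $\alpha$, whose letters are
its leaves and unexpanded nodes from left to right, and whose weight is
the product of the weights used.

Every tree is cut into blocks in a unique way, and the prefix word of
its blocks is converted into the original prefix word in linear time,
using a stack. Sizes and weights are preserved. So the series
$Y_\alpha$ are unchanged, and the conclusions of Theorem~\ref{th.dlw}
and (\ref{eq.q}) remain valid. The new branching probabilities are
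products of old ones.

\begin{lemma}
\label{lem.blocks}
In the specification by blocks: (a) every rule of length one has the
form $\alpha\to z$; (b) every colour has a rule with at least two
coloured letters; (c) every colour has a rule with no coloured letter.
\end{lemma}

\begin{proof}
(a) A block whose only letter is a colour is a chain of $m+1$ rules of
the form $\beta\to\gamma$. It repeats a colour, against (H1).

(b) By (H2) and (H3), within $m$ rounds we can reach a colour that has
a rule with two coloured letters, and we apply this rule in the next
round. By the same hypotheses every colour has a rule with at least one
coloured letter, and we use such rules in the remaining rounds.

(c) Trees of type $\alpha$ exist by (H4). One with the fewest nodes
repeats no colour along a branch, so it is a single block.
\end{proof}

From now on `rule' means `block'. By (a), a tree of size $n$ has fewer
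than $2n$ internal nodes, and if $n\ge2$ all the children of its root
have size less than $n$.

\section{The algorithm}
\label{sec.algo}

The \emph{heavy child} of a tree is the leftmost among the largest
children of the root. Fix a power of two $D$ that bounds the length of
the rules, and an integer $M\ge CD^{3/2}$.

\begin{quote}
\noindent\rule{\linewidth}{.6pt}\\
$\Sample(\alpha,n)$, for an admissible pair $(\alpha,n)$.\\[3pt]
If $\alpha=z$, return a leaf. Otherwise repeat the following
\emph{attempt} until it is accepted.
\begin{enumerate}
\item Draw a rule $r:\alpha\to\beta_1\cdots\beta_d$ with probability
$p_r$, and a uniform index $i\in\{1,\dots,D\}$. Reject if $i>d$.
\item For each $l\ne i$, draw $T_l$ from $\Gamma_{\beta_l}$. Reject as
soon as one of these calls asks for more than $2n$ rules.
\item Set $j=n-\sum_{l\ne i}|T_l|$. Reject unless $|T_l|<j$ for all
$l<i$, and $|T_l|\le j$ for all $l>i$.
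\item Accept with probability $R=n^{3/2}\,a_{\beta_i}(j)/M$, and reject
otherwise.
\end{enumerate}
Then set $T_i=\Sample(\beta_i,j)$, and return the tree
$(r;T_1,\dots,T_d)$.\\
\rule{\linewidth}{.6pt}
\end{quote}

Step 3 says that a child of size $j$ in position $i$ would be the heavy
one. In particular $n/D\le j\le n$ at step 4, so that
\[
R=(n/j)^{3/2}\,q_{\beta_i}(j)/M\le D^{3/2}C/M\le1\,.
\]
Also, $R>0$ only if $(\beta_i,j)$ is admissible. Thus the algorithm is
well defined. The random choices are implemented by the following
lemma, which is proved in the appendix.

\begin{lemma}
\label{lem.coin}
A rule can be drawn with the exact law $(p_r)$ in average time
$\cO(1)$. The coin of step 4 can be flipped exactly in average time
$(\log 4n)^{\cO(1)}$, uniformly in $\beta_i$ and in $j\in[n/D,n]$.
\end{lemma}

The heavy child is never copied. After an acceptance we write
$r,T_1,\dots,T_{i-1}$ to the output, push $T_{i+1},\dots,T_d$ on a
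stack, and continue with $(\beta_i,j)$. The stack is emptied to the
output at the end. A \emph{stage} is the work done by one call before
its recursive call, together with the later output of what it has
pushed.

\section{Analysis of the acceptance rate and of the cost}
\label{sec.ana}

We have three things to check: that the law is the right one, that a
stage is cheap, and that a stage makes enough progress. Throughout,
$\alpha$ is a colour and $(\alpha,n)$ is admissible.

\begin{lemma}
\label{lem.exact}
An attempt is accepted with probability $q_\alpha(n)/(DM)\ge c/(DM)$,
and $\Sample(\alpha,n)$ returns a tree with law $\mu_{\alpha,n}$.
\end{lemma}

\begin{proof}
The \emph{frame} of a tree of type $\alpha$ and size $n$ is the triple
$F=(r,i,(T_l)_{l\ne i})$ made of its root rule, the position of its
heavy child, and its other children. The trees of size $n$ with frame
$F$ are obtained by putting in position $i$ an arbitrary tree of type
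$\beta_i$ and size $j=n-\sum_{l\ne i}|T_l|$.

By steps 3 and 4, only frames can be accepted. Conversely, a frame is
never rejected at step 2, as its trees have fewer than $2n$ internal
nodes, nor at step 3. So an attempt produces and accepts $F$ with
probability
\[
\frac{p_r}{D}\,\prod_{l\ne i}\pi(T_l)\cdot
\frac{n^{3/2}a_{\beta_i}(j)}{M}
=\frac{n^{3/2}}{DM}
\sum_{\substack{|T|=n\\ T\text{ has frame }F}}\pi(T)\,.
\]
Summing over $F$ gives the first claim. It follows that the accepted
frame is distributed as the frame of a tree with law $\mu_{\alpha,n}$.
Given the frame of such a tree, its heavy child has law
$\mu_{\beta_i,j}$. Since either $j<n$ or $\beta_i=z$, the second claim
follows by induction on $n$.
\end{proof}

\begin{lemma}
\label{lem.cost}
There is a constant $B$ such that a stage takes average time at most
$B\sqrt n$.
\end{lemma}

\begin{proof}
A call to $\Gamma_\beta$ in step 2 draws at most
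$2\min(|\Gamma_\beta|,n)$ rules, where $|\Gamma_\beta|$ is the size it
would reach without interruption. By (\ref{eq.q}),
\[
\eee\min(|\Gamma_\beta|,n)=\sum_{k=1}^n\ppp(|\Gamma_\beta|\ge k)
=\cO\Big(\sum_{k=1}^nk^{-1/2}\Big)=\cO(\sqrt n)\,.
\]
Each draw takes average time $\cO(1)$, whatever the previous draws. If
$t$ rules are drawn, then storing them, counting rules and leaves with
binary counters, and finally erasing or printing them takes time
$\cO(t+\log 2n)$. Steps 3 and 4 take polylogarithmic average time. So
an attempt costs $\cO(\sqrt n)$ on average. The attempts are
independent and identically distributed, and their mean number is at
most $DM/c$. We conclude by Wald's identity.
\end{proof}

\begin{lemma}
\label{lem.prog}
There is a constant $\kappa>0$ such that, for $n\ge2$, the accepted
value of $j$ satisfies $\eee(n-j)\ge\kappa\sqrt n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.exact}, $j$ is distributed as the size of the heavy
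child under $\mu_{\alpha,n}$. As $n-j\ge1$, we may assume that $n$ is
large. By Lemma~\ref{lem.blocks}(b), some rule of $\alpha$ has two
coloured letters, say $\beta$ and $\gamma$. Fix a tree for each of its
other letters, and let $h$ be their total size.

For $n_0\le k\le n/3$, consider the trees with this root rule and these
fixed children, in which the two remaining children have sizes $k$ and
$n-h-k$. The latter child is the heavy one, so $n-j\ge k$. For some
constant $w>0$, the total probability of these trees is
\[
w\,\frac{a_\beta(k)\,a_\gamma(n-h-k)}{a_\alpha(n)}
\ge\frac{wc^2}{C}\,k^{-3/2},
\]
by (\ref{eq.q}). Therefore
$\eee(n-j)\ge(wc^2/C)\sum_{n_0\le k\le n/3}k^{-1/2}=\Omega(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
The law is exact by Lemma~\ref{lem.exact}. Choose $L\ge B/\kappa$ large
enough that every call with $n=1$ takes average time at most $L$. We
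claim that a call of size $n$ takes average time at most $Ln$. Indeed,
for $n\ge2$ we have $j<n$, so by induction and
Lemmas~\ref{lem.cost} and~\ref{lem.prog} this time is at most
\[
B\sqrt n+L\,\eee(j)\le B\sqrt n+Ln-L\kappa\sqrt n\le Ln\,.
\]

It remains to bound the entropy. By Lemma~\ref{lem.blocks}(b,c) every
colour has at least two rules, so $p=\max_rp_r<1$. A tree with $n$
leaves has at least $n/D$ internal nodes. Hence
$\mu_{\alpha,n}(T)\le p^{n/D}n^{3/2}/c$ for every $T$, and the entropy
is at least $(n/D)\ln(1/p)-\cO(\log n)$.
\end{proof}

\appendix

\section{Flipping the coins}

Here we prove Lemma~\ref{lem.coin}.

\medskip
\noindent{\bf Lazy comparison.}
We use the standard device of revealing a uniform $U\in[0,1]$ one bit
at a time \cite{KY,AD}. Suppose that $x\in[0,1]$ can be computed to
within $2^{-s}$ in time $t_s\ge s$. In round $s=1,2,\dots$ we read the
$s$-th bit of $U$ and compute this approximation. We stop as soon as
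the intervals known to contain $U$ and $x$ are disjoint. Round $s$ can
fail only if $|U-x|\le3\cdot2^{-s}$. So we decide whether $U<x$,
without error, in average time
\begin{equation}
\label{eq.lazy}
\cO\Big(\sum_{s\ge1}2^{-s}\,t_s\Big).
\end{equation}
Comparing one $U$ with the partial sums of the $p_r$'s, for which $t_s$
is polynomial, proves the first claim of the lemma. For the second
claim we must approximate $q_\beta(j)$. This is trivial for $\beta=z$,
so let $\beta$ be a colour.

\medskip
\noindent{\bf Small sizes.}
There is an integer $b\ge1$ such that $q_\beta(k)$ can be computed to
within $2^{-s}$ in time $\cO((ks)^b)$. To see this, use the recurrence
\[
a_\alpha(k)=\sum_{r:\,\alpha\to\beta_1\cdots\beta_d}p_r
\sum_{\substack{k_1+\cdots+k_d=k\\ k_1,\dots,k_d\ge1}}
a_{\beta_1}(k_1)\cdots a_{\beta_d}(k_d)\,.
\]
By Lemma~\ref{lem.blocks}(a), its right side involves only $a_z$ and
sizes less than $k$. The number $a_\beta(k)\le1$ is a sum of products
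of fewer than $2k$ factors $p_r$. Relative errors of at most
$\varepsilon\le1/(2k)$ in these factors change it by at most
$(1+\varepsilon)^{2k}-1\le4k\varepsilon$. It is thus enough to round
the $p_r$'s to $s+\cO(\log2k)$ binary digits, and to run the recurrence
exactly. This takes $\cO(k^D)$ operations on numbers with
$\cO(k(s+\log2k))$ digits.

\medskip
\noindent{\bf Large sizes.}
These are obtained from small ones by Richardson extrapolation. Set
$K=2b$. By Theorem~\ref{th.dlw}, there are a polynomial $P$ of degree
less than $K$ and a constant $C_1$ such that
$|q_\beta(k)-P(1/k)|\le C_1k^{-K}$ for all $k\ge1$. We do not need to
know $P$. Let $\Lambda_1,\dots,\Lambda_K$ be the Lagrange polynomials
for the nodes $1,\frac12,\dots,\frac1K$. Interpolating
$u\mapsto P(u/k)$ at $u=k/j$ gives
$P(1/j)=\sum_l\Lambda_l(k/j)\,P(1/(lk))$. The $\Lambda_l$ are bounded
on $[0,1]$, so for some constant $C_2$,
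\begin{equation}
\label{eq.extra}
\Big|\,q_\beta(j)-\sum_{l=1}^K\Lambda_l(k/j)\,q_\beta(lk)\Big|
\le C_2\,k^{-K}\qquad\text{for all }j\ge k\ge1.
\end{equation}

Fix an integer $k_0$ with $k_0^K\ge2C_2$. To get $q_\beta(j)$ to within
$2^{-s}$, put $k=k_0\,2^{\lceil s/K\rceil}$. If $j\le k$, compute
$q_\beta(j)$ by the recurrence. Otherwise evaluate the sum in
(\ref{eq.extra}) to within $2^{-s-1}$, which suffices because
$C_2k^{-K}\le2^{-s-1}$. In both cases the recurrence is used only up to
the size $Kk$, and with $s+\cO(1)$ digits of precision. It takes time
$\cO((ks)^b)=\cO(2^{s/2}s^b)$.

What remains, including the multiplication by the bounded factor
$(n/j)^{3/2}/M$, is a fixed number of arithmetic operations and square
roots on numbers with $\cO(s+\log n)$ digits. So the rate $R$ is
computed to within $2^{-s}$ in time
\[
t_s=\cO(2^{s/2}s^b)+(s+\log4n)^{\cO(1)},
\]
and (\ref{eq.lazy}) is $(\log4n)^{\cO(1)}$. \hfill$\square$

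\medskip
\noindent
The program thus contains two integers, $M$ and $k_0$, that come from
Theorem~\ref{th.dlw}. They do not depend on $n$, and any sufficiently
large values are correct. Theorem~\ref{th.main} needs only their
existence, and we have not tried to optimise them. For the computation
of explicit error bounds in expansions of this kind, see \cite{DMM}.

\end{document}
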